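# Quantum simulation of the SYK model at near-optimal gate cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give faster quantum algorithms for the dense Sachdev-Ye-Kitaev (SYK) model. For the quartic model on $N$ Majorana modes, sum-of-squares spectral amplification (SOSSA) performs phase estimation to precision $\epsilon$ with about $N^{11/2}/\epsilon$ gates. The best known worst-case bound for product formulas gives $N^{4+o(1)}/\epsilon^{1+o(1)}$. We obtain $\tilde O(N^{4+o(1)}+N^{7/2+o(1)}/\epsilon)$ gates, of which only $\tilde O(N^{3+o(1)}+N^{5/2+o(1)}/\epsilon)$ are T gates. The guarantee holds for all input states, with probability $1-e^{-\Omega(N)}$ over the couplings. A lower bound shows that the gate count is optimal up to a factor $N^{o(1)}$ for $\epsilon$ between $N^{-1/2}$ and a small constant. The key step is an operator-norm error bound for SYK product formulas that scales as for a lattice Hamiltonian and remains valid at complex times. The results extend to every fixed even interaction degree.

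## I. Introduction

| Method | Gates | T gates | Gates and T gates at $\epsilon=N^{-1/2}$ |
|---|---|---|---|
| Linear combination of unitaries | $N^{6}/\epsilon$ | $N^{4}/\epsilon$ | $N^{6.5}$, $N^{4.5}$ |
| SOSSA [1] | $N^{5.5}/\epsilon$ | $N^{3.5}/\epsilon$ | $N^{6}$, $N^{4}$ |
| Product formulas [2] | $N^{4}/\epsilon^{1+o(1)}$ | $N^{4}/\epsilon^{1+o(1)}$ | $N^{4.5}$, $N^{4.5}$ |
| **This work** (Corollary 1) | $N^{4}+N^{3.5}/\epsilon$ | $N^{3}+N^{2.5}/\epsilon$ | $N^{4}$, $N^{3}$ |
| Lower bound (Theorem 3) | $N^4$ | – | $N^4$, – |

*Table I. Cost of phase estimation of the quartic SYK Hamiltonian to precision $\epsilon$, in the normalization of Ref. [1]. Factors $N^{o(1)}$ and logarithms are omitted. The T counts in the first two rows are our estimates, obtained by loading the data of those block-encodings with the lookup circuits of Ref. [3]. Precision $\epsilon=N^{-1/2}$ corresponds to constant error in the extensive energy.*

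The SYK model is a standard test for quantum simulation of strongly correlated fermions. Its couplings are dense and have random signs, so the sum of their absolute values greatly overstates how fast the system evolves. Fast algorithms must exploit the cancellations.

King, Low, Babbush, Somma and Rubin [1] did so with SOSSA. For phase estimation they reduced the number of block-encoding queries from $N^2/\epsilon$ to $N^{3/2}/\epsilon$, at about $N^4$ gates per query. Chen, Helsen and Ozols [2], building on Ref. [4], analyzed product formulas instead. With the Hamiltonian scaled to have extensive energy, their operator-norm bound gives roughly $N^{4.5}t$ gates for evolution time $t$. They also obtain roughly $N^4t$ gates for an input state chosen independently of the couplings. That second bound does not cover ground states or guiding states, which depend on the couplings.

In this article we prove that $\tilde O(N^{4+o(1)}(1+t))$ gates suffice for all states, with polylogarithmic dependence on the error. Table I shows the consequences for phase estimation. Our algorithms improve prior art in two ways:

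i) For $\epsilon\le N^{-1/2}$, the gate count is smaller than that of SOSSA by $N^{2-o(1)}$, and smaller than that of Ref. [2] by $N^{1/2-o(1)}$. No low-energy assumption is needed.

ii) Time evolution takes $\tilde O(N^{3+o(1)}(1+t))$ T gates. This is asymptotically below the $\tilde O(N^{7/2}t)$ cost of asymmetric qubitization [5], the preferred method in most of the resource estimates of Ref. [6]. That method generates its couplings from a short random circuit, whereas ours accepts a prescribed Gaussian instance.

Several of our tools come from earlier work. The comparison of SYK dynamics with a classical spin glass having the same couplings is due to Cai, Zhan and Zlokapa [7]. They used it to control imaginary-time evolution under the full Hamiltonian and to prove fast mixing. Discarding operator signs inside moments is older, as in Ref. [8]. We extend the comparison to arbitrary ordered products of exponentials, with a bound independent of the number of factors.

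Well-conditioned multiproduct formulas are from Ref. [9]. Their commutator analyses [10, 11] add the norms of individual nested commutators, which for SYK loses a factor $N^{3/2}$ per order. Our T-count construction combines anticommuting groups [12], looked-up Givens rotations [13] and table lookups [3]. Splitting a Hamiltonian into blocks that are simulated separately appears in Refs. [14, 15].

## II. Product formulas for SYK

Fix an even $q\ge4$ and let $N$ be even. For $I=\{a_1<\dots<a_q\}\subseteq[N]$, let $\Gamma_I=i^{q/2}\gamma_{a_1}\cdots\gamma_{a_q}$, where $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. With $M=\binom Nq$ and independent standard Gaussians $g_I$, define

$$
H_{\rm SYK}=\frac1{\sqrt M}\sum_I g_I\Gamma_I,\qquad H=\sigma\sum_Ig_I\Gamma_I,\qquad \sigma=N^{-(q-1)/2}.
$$

The first normalization is that of Ref. [1], and the second is the extensive one. They are related by $H=\kappa H_{\rm SYK}$, where $\kappa=\sigma\sqrt M=\Theta(\sqrt N)$ and $\kappa\le\sqrt N$.

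Theorem 1 shows that, with high probability, a product formula $S$ of fixed order $\ell$ satisfies

$$
\|S(\tau)-e^{-i\tau H}\|=O(N|\tau|^{\ell+1}).
$$

This holds for any fixed ordering and grouping of the terms. The corresponding bound in Ref. [2] has an extra factor $\sqrt N$ for each power of $\tau$.

That factor arises as follows. Controlling an operator norm in dimension $2^{N/2}$ requires moments of order $p\sim N$, and generic moment inequalities pay $\sqrt p$ for each Gaussian factor. We instead bound the moments by those of the classical polynomial

$$
h(x)=\sigma\sum_I g_I\prod_{a\in I}x_a,\qquad x\in\mathbb R^N. \tag{1}
$$

The suitably scaled tensor norm of $h$ has bounded moments up to order $N$, so the loss disappears.

An ordered product of exponentials lacks the $1/n!$ present in the Taylor series of a single exponential. We therefore compare it with the implicit equation $y=\mathbf 1+2Lz\nabla h(y)$ rather than with a flow. Here $L$ measures the total time for which each term is switched on. This one equation controls all orderings and all orders in the time $z$.

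## III. Application to phase estimation

The error bound allows steps of size $N^{-o(1)}$, each using $N^{q+o(1)}$ gates. Since the bound also holds for complex times, the Schwarz lemma shows that multiproduct formulas converge exponentially at this step size. Phase estimation of $H_{\rm SYK}$ evolves under $H$ for total time $O(1/(\kappa\epsilon))$, which gives the gate count in Table I.

For $q=4$, the coefficient of $1/\epsilon$ is what a block-encoding with $N^4$ gates would achieve at normalization $N^{-1/2}$. No block-encoding has this normalization, because $\|H_{\rm SYK}\|=\Theta(\sqrt N)$ with high probability [16]. Our circuits use the individual terms, so the query lower bounds of Refs. [1, 17] do not apply to them.

### A. Reducing the T count

For $q=4$, group the terms by their two smallest indices. Each group is a sum of at most $N$ operators $\gamma_a\gamma_b\gamma_c\sum_d\sigma g_{abcd}\gamma_d$. By anticommutation, each of these is a unitary times a weight $O(1/N)$.

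A group thus has a block-encoding of constant normalization. Its $N^2$ coefficients can be read and used with $\tilde O(N)$ T gates. A sweep through all groups then takes $\tilde O(N^3)$ T gates, and Theorem 1 applies to this grouping unchanged.

## IV. Conclusion

The gate complexity of evolving a typical SYK instance for a small constant extensive time is $N^{q+o(1)}$, and only $N^{3q/4+o(1)}$ of the gates need be non-Clifford.

These results are asymptotic, and we have not estimated constants. They rely on fermionic terms with independent symmetric couplings, while SOSSA applies to general Hamiltonians. Our lower bound does not address T counts, long times, or estimation of the ground-state energy alone. The $N^{o(1)}$ factor comes from Suzuki's recursion, and we have not checked whether newer formulas [18] remove it.

## Appendix A: Product-formula error from classical majorants

In this section we prove the error bound of Sec. II. Throughout the appendices, constants depend only on $q$, and $|\cdot|$ is the Euclidean norm on vectors. We write $H_I=\sigma g_I\Gamma_I$.

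**Definition 1 (Schedule).** A schedule is a product

$$
W(z)=e^{-izK_J}\cdots e^{-izK_1},\qquad K_j=\sum_If_{jI}H_I,
$$

where the real numbers $f_{jI}$ do not depend on $g$. Its *weight* is $\max_I\sum_j|f_{jI}|$. Its *generator* is the entire function

$$
G(z)=iW(z)^{-1}W'(z)=\sum_{n\ge0}G_nz^n .
$$

**Definition 2 (Majorant).** Let $P=\sum_\alpha g^\alpha C_\alpha$ be a polynomial in the couplings with matrix coefficients, and let $\hat P=\sum_\alpha g^\alpha c_\alpha$. We write $P\prec\hat P$ if $\|C_\alpha\|\le c_\alpha$ for all $\alpha$. For power series in $z$, the relation is imposed at each order.

This relation is preserved by sums and products. The coefficients of $\hat P$ are nonnegative, but $\hat P$ is evaluated at the actual signed couplings. It therefore retains the cancellations among them.

### 1. Comparison with a classical system

**Lemma 1 (Moment comparison; cf. [7, 8]).** If $P\prec\hat P$ and $P$ has dimension $D$, then for every integer $p\ge1$,

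$$
\mathbb E\|P\|^{2p}\le D\,\mathbb E\hat P^{2p}.
$$

*Proof.* We have $\|P\|^{2p}\le\operatorname{Tr}(P^\dagger P)^p$. Expanding gives terms

$$
\mathbb E[g^{\alpha_1+\dots+\alpha_{2p}}]\,\operatorname{Tr}(C_{\alpha_1}^\dagger C_{\alpha_2}\cdots C_{\alpha_{2p}}).
$$

Every mixed moment is nonnegative, and the trace has modulus at most $Dc_{\alpha_1}\cdots c_{\alpha_{2p}}$. Summing gives the claim. ∎

Let $\mathbf 1$ be the all-ones vector and $h$ be as in Eq. (1). Given $L>0$, let $y(z)=\sum_ny_nz^n$ be the unique formal solution of

$$
y=\mathbf 1+2Lz\,\nabla h(y). \tag{A1}
$$

Each coordinate of $y_n$ is a polynomial in $g$ with nonnegative coefficients.

**Lemma 2 (Majorants of a schedule).** If $W$ has weight at most $L$, then

$$
W^{-1}\gamma_aW\prec y_a(z),\qquad G\prec L\,h(y(z)),\qquad G_n\prec\frac{(2Lh(\mathbf 1))^{n+1}}{(n+1)!}.
$$

*Proof.* For $s\in[j-1,j)$ set $f_I(s)=f_{jI}$ and $K(s)=K_j$, so that $\int_0^J|f_I|\,ds\le L$. Let $U(s)$ solve $\partial_sU=-izK(s)U$ with $U(0)=1$. Then $U(J)=W$, and differentiating the product in $z$ gives

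$$
G(z)=\int_0^JU(s)^{-1}K(s)U(s)\,ds. \tag{A2}
$$

Since $q$ is even, $[\Gamma_I,\gamma_a]=0$ for $a\notin I$. For $a\in I$,

$$
[\Gamma_I,\gamma_a]=2\eta_{I,a}\prod_{b\in I\setminus a}\gamma_b,\qquad|\eta_{I,a}|=1,
$$

with the product in increasing order. Hence $\gamma_a(s)=U(s)^{-1}\gamma_aU(s)$ satisfies

$$
\gamma_a(s)=\gamma_a+2iz\sigma\sum_{I\ni a}\eta_{I,a}\,g_I\int_0^sf_I(s')\prod_{b\in I\setminus a}\gamma_b(s')\,ds'. \tag{A3}
$$

We claim that $\gamma_a(s)\prec y_a$ for all $a$ and $s$. This holds at order $z^0$. Suppose it holds below order $n$. The order-$n$ part of Eq. (A3) involves only lower orders on its right side, so it is majorized by the order-$n$ part of

$$
2Lz\sigma\sum_{I\ni a}g_I\prod_{b\in I\setminus a}y_b=2Lz\,\partial_ah(y).
$$

By Eq. (A1), this proves the claim and the first relation.

It follows that $U(s)^{-1}\Gamma_IU(s)\prec\prod_{a\in I}y_a$. Inserting this in Eq. (A2) gives the second relation.

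For the third, the Dyson expansion of Eq. (A2) gives

$$
G_n=i^n\int_{J\ge s_0\ge\dots\ge s_n\ge0}[K(s_n),\dots,[K(s_1),K(s_0)]\dots]\,ds_0\cdots ds_n .
$$

We have $K(s)\prec\hat K(s)=\sigma\sum_I|f_I(s)|g_I$, and the scalars $\hat K(s)$ commute. Thus $G_n\prec2^n(\int_0^J\hat K)^{n+1}/(n+1)!$. Finally, $\int_0^J\hat K\prec Lh(\mathbf 1)$. ∎

Let $\mathcal T$ be the symmetric $q$-linear form with $\mathcal T(x,\dots,x)=h(x)$. Define

$$
\|\mathcal T\|=\max_{|u_1|=\dots=|u_q|=1}|\mathcal T(u_1,\dots,u_q)|,\qquad \xi=N^{q/2-1}\|\mathcal T\|.
$$

**Lemma 3 (Classical estimates).** For every $g$ and every $n\ge0$,

$$
|y_n|\le2\sqrt N\,(q2^qL\xi)^n,\qquad \big|[z^n]\,Lh(y)\big|\le N(q2^qL\xi)^{n+1},
$$

where $[z^n]$ extracts a coefficient. There is also a constant $C_1$ such that $\mathbb E\xi^j\le C_1^j$ for all even $j\in[2N,4N]$.

*Proof.* Let $\phi(w)=\sum_n\phi_nw^n$ solve $\phi=1+w\phi^{q-1}$. At $w=2^{1-q}$, all partial sums of $\phi$ are at most $2$, by induction. Therefore

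$$
\phi_n\le2\cdot2^{(q-1)n},\qquad [w^n]\phi^q\le2^q\,2^{(q-1)n}.
$$

For $n\ge1$, Eq. (A1) reads

$$
y_n=2qL\sum_{n_1+\dots+n_{q-1}=n-1}\mathcal T(\,\cdot\,,y_{n_1},\dots,y_{n_{q-1}}).
$$

Since $|y_0|=\sqrt N$, induction gives $|y_n|\le\sqrt N\phi_n(2qL\xi)^n$. Expanding $h(y)=\mathcal T(y,\dots,y)$ then gives

$$
|[z^n]h(y)|\le N\xi\,(2qL\xi)^n\,[w^n]\phi^q.
$$

The first two bounds follow.

For fixed unit vectors, $\mathcal T(u_1,\dots,u_q)$ is a centered Gaussian. Its variance is

$$
\sigma^2\sum_{a_1<\dots<a_q}\Big(\frac1{q!}\sum_{\pi\in S_q}\prod_{i=1}^q(u_i)_{a_{\pi(i)}}\Big)^2\le\sigma^2,
$$

by convexity of the square. The unit sphere has a $1/(2q)$-net with at most $(4q+1)^N$ points. By multilinearity, $\|\mathcal T\|$ is at most twice the maximum of $|\mathcal T|$ over tuples from this net.

A standard Gaussian has $j$-th moment at most $j^{j/2}$, and $\sigma N^{q/2-1}=N^{-1/2}$. Hence

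$$
\mathbb E\xi^j\le2^j(4q+1)^{qN}(j/N)^{j/2}.
$$

For $2N\le j\le4N$, this is at most $C_1^j$ with $C_1=4(4q+1)^{q/2}$. ∎

### 2. Operator-norm bounds

**Lemma 4 (Generator bound).** There is a constant $c\ge1$ with the following property. For any schedule of weight at most $L$ and any $\theta\ge1$, with probability at least $1-\theta^{-2}2^{-N}$,

$$
\|G_n\|\le\theta N(cL)^{n+1}\quad\text{for all }n\ge0 .
$$

*Proof.* Put $\nu=n+1$ and $p=\lceil N/\nu\rceil$. The dimension $D=2^{N/2}$ satisfies $D^{1/2p}\le2^{\nu/4}$.

If $\nu<N$, then $2p\nu\in[2N,4N]$. Lemma 1, the second relation of Lemma 2, and Lemma 3 give

$$
(\mathbb E\|G_n\|^{2p})^{1/2p}\le2^{\nu/4}N(q2^qC_1L)^\nu .
$$

If $\nu\ge N$, then $p=1$, and we use the third relation of Lemma 2. The variable $h(\mathbf 1)$ is a centered Gaussian of variance $\kappa^2\le N\le\nu$. Using $\nu!\ge(\nu/e)^\nu$,

$$
(\mathbb E\|G_n\|^{2})^{1/2}\le2^{\nu/4}\,\frac{(2L)^\nu(2\nu^2)^{\nu/2}}{\nu!}\le(10L)^\nu .
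$$

In both cases the norm is at most $N(cL/2)^\nu$ for a suitable constant $c$. By Markov's inequality, the claimed bound on $G_n$ fails with probability at most

$$
\theta^{-2p}2^{-2p\nu}\le\theta^{-2}4^{-\max(N,\nu)}.
$$

The sum over $\nu\ge1$ is at most $\theta^{-2}(N+1)4^{-N}\le\theta^{-2}2^{-N}$. ∎

Taking $W=e^{-izH}$ shows that $\|H\|\le cN$ with probability at least $1-2^{-N}$.

**Theorem 1 (Product-formula error).** Let $S$ be a schedule of weight at most $L$, where $L\ge1$, such that $S(z)=e^{-izH}+O(z^{\ell+1})$ for every $g$. With probability at least $1-2^{1-N}$, all integers $k\ge1$ and all complex $z$ with $|z|\le1/(4cL)$ satisfy

$$
\|e^{izH}S(z/k)^k-1\|\le\exp\!\big(2kN(2cL|z|)^{\ell+1}\big)-1. \tag{A4}
$$

On the same event, every real $\tau$ with $|\tau|\le1/(4cL)$ satisfies

$$
\|S(\tau)-e^{-i\tau H}\|\le2N(2cL|\tau|)^{\ell+1}.
$$

*Proof.* The product $V_k(z)=e^{izH}S(z/k)^k$ is a schedule of weight at most $L+1\le2L$, for every $k$. Apply Lemma 4 to $V_k$ with $\theta=k$. The total failure probability is at most $2^{-N}\sum_kk^{-2}\le2^{1-N}$.

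Since $V_k=1+O(z^{\ell+1})$, its generator has $G_n=0$ for $n<\ell$. Put $x=2cL|z|\le1/2$. Along the segment from $0$ to $z$,

$$
\int\|G\|\le kN\sum_{n\ge\ell}x^{n+1}\le2kNx^{\ell+1}.
$$

The Dyson series for $V_k'=-iV_kG$ gives Eq. (A4). On the real axis $V_1$ is unitary, so $\|V_1-1\|\le\int\|G\|$, which gives the last claim. ∎

Theorem 1 also holds for independent symmetric couplings whose even moments are at most the Gaussian ones, such as random signs. In that case the right side of Lemma 1 is bounded by its Gaussian value.

## Appendix B: Time evolution

In this section we turn Theorem 1 into circuits. A circuit $V$ *implements $U$ to error $\delta$* if

$$
\|V|0\rangle|\psi\rangle-|0\rangle U|\psi\rangle\|\le\delta
$$

for all unit vectors $|\psi\rangle$. Such errors add under composition. We use the Bravyi-Kitaev encoding [19], in which each $\gamma_a$ is a Pauli string of weight $O(\log N)$. The notation $\tilde O$ hides polylogarithmic factors in $N$, the time, and the inverses of the error and overlap parameters.

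We use the following known results.

- **(F1)** [20] For any partition of the terms into groups and any even $\ell$, Suzuki's formula $S$ has order $\ell$ and satisfies $S(z)S(-z)=1$. It consists of at most $5^{\ell/2}$ *sweeps*. A sweep applies $e^{-izbK}$ once for each group sum $K$, with a real coefficient $|b|\le1$.
- **(F2)** [9, Theorem 1] For each $m\ge2$ there are positive integers $k_j$ and reals $a_j$, for $1\le j\le m$, with $\sum_ja_j=1$ and $\sum_ja_jk_j^{-2i}=0$ for $1\le i<m$. They satisfy $\|a\|_1=O(\log m)$ and $\|k\|_1=O(m^2\log m)$.
- **(F3)** [21] Suppose $X$ is within $\eta$ of a unitary $U$, and $\alpha\ge1$. Then $O(\alpha)$ uses of a block-encoding of $X/\alpha$ and its inverse implement $U$ to error $O(\sqrt\eta)$.
- **(F4)** [21] For Hermitian $K$, one can implement $e^{-isK}$ to error $\delta$ with $O(\alpha|s|+\log(1/\delta))$ controlled uses of a block-encoding of $K/\alpha$ and its inverse. Conversely, if $\|K\|\le1/2$, then $O(\log(1/\delta))$ controlled uses of $e^{\pm iK}$ block-encode $2K/\pi$ to error $\delta$.
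- **(F5)** [3] A table of $P$ words of $w$ bits can be read coherently with $\tilde O(\sqrt{Pw}+w)$ T gates and ancillas, and $\tilde O(Pw)$ gates in total.

Each fixed single-qubit rotation is synthesized to error $\delta$ with $O(\log(1/\delta))$ Clifford and T gates [22].

### 1. A sweep with few T gates

For a set $A$ of size $q/2$, let $K_A$ be the sum of those $H_I$ whose $q/2$ smallest indices form $A$.

**Lemma 5 (Grouped sweep).** With probability $1-e^{-\Omega(N)}$, the following holds for all $A$, all $|s|\le1$ and all $0<\delta<1/2$. The controlled version of $e^{-isK_A}$ can be implemented to error $\delta$ with $\tilde O(N^{q/2})$ gates, using $\tilde O(N^{q/4})$ T gates and ancillas.

*Proof.* Write $I=A\cup B\cup\{d\}$, where $d=\max I$ and $|B|=q/2-1$. Let $\gamma_A$ and $\gamma_B$ denote ordered products, and let $\gamma(u)=\sum_du_d\gamma_d$. Then

$$
K_A=\sum_Bv_B\,i^{q/2}\gamma_A\gamma_B\,\gamma(u_B).
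$$

Here $v_B\ge0$ and $u_B$ are the length and direction of the vector $(\sigma g_{A\cup B\cup\{d\}})_{d>\max B}$. Since $|u_B|=1$, the operator $\gamma(u_B)$ is unitary.

A chi-squared tail bound and a union bound show that, with probability $1-e^{-\Omega(N)}$, all these lengths are at most $v_*=2\sigma\sqrt N$.

The operator $e^{\vartheta\gamma_d\gamma_{d+1}}$ acts by conjugation as a rotation of the plane $(d,d+1)$. Hyperspherical coordinates therefore give $\gamma(u_B)=R_B\gamma_1R_B^\dagger$, where $R_B$ is a product of $N-1$ such operators.

Store $B$ in $q/2-1$ registers of $\lceil\log_2N\rceil$ bits. There are $P\le(2N)^{q/2-1}$ addresses, and we assign $v_B=0$ to invalid ones. The table entry for $B$ holds the $N-1$ angles and one angle encoding $v_B/v_*$. At the required precision it has $w=\tilde O(N)$ bits. Consider this circuit:

1. Apply Hadamard gates to the address and read the table.
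2. Rotate a flag qubit so that $|0\rangle$ has amplitude $v_B/v_*$.
3. Apply $i^{q/2}\gamma_A\gamma_BR_B\gamma_1R_B^\dagger$ to the system.
4. Undo step 1.

It block-encodes $K_A/(Pv_*)$, and

$$
Pv_*\le(2N)^{q/2-1}\cdot2N^{1-q/2}=2^{q/2}.
$$

Steps 2 and 3 take $\tilde O(N)$ gates. Indeed, each stored angle bit controls one fixed Pauli rotation of weight $O(\log N)$, and each factor of $\gamma_B$ is selected by running through its $N$ possible values. By (F5), steps 1 and 4 take $\tilde O(N^{q/2})$ gates, with $\tilde O(N^{q/4}+N)=\tilde O(N^{q/4})$ T gates and ancillas.

Controlling the circuit requires controls only on steps 2 and 3. One further flag gives a block-encoding of $|1\rangle\langle1|\otimes K_A/(Pv_*)$. Applying (F4) to it completes the proof. ∎

### 2. Multiproduct simulation

**Theorem 2 (Time evolution).** With probability $1-e^{-\Omega(N)}$ over the couplings, the following holds for all real $t$ and all $0<\delta<1/2$. The controlled version of $e^{-itH}$ can be implemented to error $\delta$ with

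$$
\tilde O\big(N^{q+o(1)}(1+|t|)\big)\ \text{gates, including}\ \ \tilde O\big(N^{3q/4+o(1)}(1+|t|)\big)\ \text{T gates},
$$

and $\tilde O(N^{q/4})$ ancillas. Without the T-count guarantee, $\tilde O(1)$ ancillas suffice. The factor $N^{o(1)}$ is $e^{O(\sqrt{\log N})}$.

*Proof.* Let $S$ be Suzuki's formula of order $\ell=2\lceil\sqrt{\log N}\rceil$ for the groups $K_A$. It is a schedule of weight at most $L=5^{\ell/2}$. Assume the events of Theorem 1 and Lemma 5, which do not depend on $t$ or $\delta$.

For an integer $m$ chosen below, take $a_j$ and $k_j$ from (F2) and define

$$
\mathcal M(z)=\sum_ja_jS(z/k_j)^{k_j},\qquad F(z)=e^{izH}\mathcal M(z)-1,\qquad\rho=\frac{(\|k\|_1N)^{-1/(\ell+1)}}{4cL}.
$$

*Error of one step.* For $|z|\le\rho$ and $k=k_j$, the exponent in Eq. (A4) is at most $2^{-\ell}\le1/4$. Since $\sum_ja_j=1$, we get $\|F(z)\|\le\|a\|_1$ on this disc.

The identity $S(z)S(-z)=1$ makes $\log S(z)$ an odd power series. Thus, for some operators $E_i$,

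$$
S(z/k)^k=\exp\Big(-izH+\sum_{i\ge1}E_i\,z^{2i+1}k^{-2i}\Big).
$$

For $n\le2m$, the coefficient of $z^n$ is a polynomial in $k^{-2}$ of degree less than $m$. Its constant term is the corresponding coefficient of $e^{-izH}$. By (F2), $F$ therefore vanishes to order $2m+1$ at the origin.

Apply the Schwarz lemma to the matrix elements of $F$. For real $|\tau|\le\rho/2$, it gives

$$
\|\mathcal M(\tau)-e^{-i\tau H}\|=\|F(\tau)\|\le\|a\|_1\,2^{-2m-1}.
$$

*Implementation.* Split the evolution into $r=\lceil2|t|/\rho\rceil$ equal steps. A linear combination of unitaries block-encodes $\mathcal M(\tau)/\|a\|_1$ using at most $L\|k\|_1$ controlled sweeps. The same construction gives the controlled version, because $\sum_ja_j=1$.

By (F3), the total error is $O(r\|a\|_1^{1/2}2^{-m})$. Since $\ell\ge2$, we have $r\le\mathrm{poly}(N)\,(1+|t|)\,m$. Hence $m=O(\log(N(1+|t|)/\delta))$ makes this error at most $\delta/2$. The number of sweeps is

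$$
O(r\|a\|_1L\|k\|_1)=5^\ell N^{1/(\ell+1)}(1+|t|)\,\mathrm{poly}(m)=\tilde O\big(e^{O(\sqrt{\log N})}(1+|t|)\big).
$$

There are at most $N^{q/2}$ groups. By Lemma 5, a sweep costs $\tilde O(N^q)$ gates and $\tilde O(N^{3q/4})$ T gates. We divide the remaining error $\delta/2$ equally among the exponentials and rotations, at polylogarithmic cost.

For the version with few ancillas, use one group per term instead. A sweep is then $M$ controlled Pauli rotations of weight $O(\log N)$. ∎

## Appendix C: Phase and energy estimation

In this section we return to the normalization of Ref. [1] and derive the upper bounds in Table I.

**Corollary 1.** With probability $1-e^{-\Omega(N)}$ over the couplings, the following hold for all precisions $0<\epsilon\le1$ and failure probabilities $0<\eta<1/2$.

(a) Phase estimation of $H_{\rm SYK}$ takes

$$
\tilde O\Big(N^{q+o(1)}\Big(1+\frac1{\sqrt N\,\epsilon}\Big)\Big)\ \text{gates},\qquad \tilde O\Big(N^{3q/4+o(1)}\Big(1+\frac1{\sqrt N\,\epsilon}\Big)\Big)\ \text{T gates}.
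$$

(b) Suppose a given circuit prepares a state with weight at least $\omega$ in the ground space. Then the ground-state energy can be estimated with $\tilde O(\omega^{-1/2})$ times the cost in (a) and $\tilde O(\omega^{-1/2})$ uses of that circuit and its inverse.

(c) The operator $H_{\rm SYK}/\lambda$, with $\lambda=O(\sqrt N)$, can be block-encoded to error $\delta$ with $\tilde O(N^{q+o(1)})$ gates. Consequently, $\langle\psi|H_{\rm SYK}|\psi\rangle$ can be estimated with $\tilde O(N^{q+1/2+o(1)}/\epsilon)$ gates and $\tilde O(\sqrt N/\epsilon)$ uses of a circuit preparing $|\psi\rangle$ and its inverse.

*Proof.* Assume the event of Theorem 2 and $\|H\|\le cN$.

(a) The eigenphases of $U=e^{-iH/(cN)}$ lie in $[-1,1]$, and we need them to precision $\kappa\epsilon/(cN)$. Standard phase estimation uses $O(\log(N/\epsilon))$ controlled powers $U^{2^j}$. Their evolution times sum to $O(1/(\kappa\epsilon))$. Implement each power with a single application of Theorem 2, and take the median of $O(\log(1/\eta))$ runs.

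(b) We use the binary search strategy of Ref. [23]. Run (a) coherently on the given state, with failure probability much smaller than $\omega$. Let $E_0$ be the ground-state energy and $x$ a threshold. The estimate is at most $x$ with probability at least $\omega/2$ if $E_0\le x-\epsilon$. This probability is at most $\omega/100$ if $E_0>x+\epsilon$.

Amplitude estimation distinguishes these cases with $\tilde O(\omega^{-1/2})$ calls. A search over $O(\log(N/\epsilon))$ thresholds locates $E_0$ to within $O(\epsilon)$, and we rescale $\epsilon$.

(c) Apply the second part of (F4) to $K=H/(2cN)$, using Theorem 2. This gives $\lambda=\pi cN/\kappa$. Expectation estimation uses $\tilde O(\lambda/\epsilon)$ calls to the block-encoding and the state preparation [24]. ∎

For $q=4$, part (c) improves the expectation-estimation cost of Ref. [1] by $N^{1-o(1)}$. The same power of $N$ can be derived from Ref. [2], so the gain over that work in part (c) is only in the dependence on precision.

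## Appendix D: Optimality

In this section we show that the term $N^{q+o(1)}$ in our gate counts is necessary. Circuits may depend on $g$ and may use arbitrary two-qubit gates and any number of ancillas initialized to $|0\rangle$. Let $\|X\|_2=(\operatorname{Tr}X^\dagger X/2^{N/2})^{1/2}$.

**Theorem 3 (Gate lower bound).** There are constants $t_0,c_0>0$ such that, with probability $1-e^{-\Omega(N)}$, each of the following tasks requires $\Omega(N^q/\log N)$ gates.

(a) Implementing $e^{-it_0H}$ to error $c_0$.

(b) For every vector in some orthonormal eigenbasis of $H_{\rm SYK}$, writing its eigenvalue in binary to within $c_0$, with probability at least $1-c_0$.

*Proof.* We show that a circuit for either task nearly determines $g$, and then count circuits.

*Typical couplings.* Let $Q(g)=\sum_a\|[H,[H,\gamma_a]]\|_2^2$. Lemma 2 with $W=e^{-izH}$ and $L=1$ gives $Q\prec4|y_2|^2$. By Lemma 3, $|y_2|^2=O(N\xi^4)$.

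Apply Lemma 1 with $D=1$ and $p=N/2$, and use $\mathbb E\xi^{4N}\le C_1^{4N}$. Markov's inequality then gives $Q\le C_2^2N$ with probability at least $1-2^{-N}$, for a constant $C_2$. Call $g$ *typical* if this holds and $|g|^2\le2M$. Typical couplings have probability $1-e^{-\Omega(N)}$.

*Counting.* Circuits with at most $n\ge N$ gates touch at most $2n$ ancillas. Replace each gate by a point of a $(c_0/n)$-net of two-qubit unitaries. This divides the circuits into $e^{O(n\log n)}$ classes. Within a class, the blocks $V_0=\langle0|V|0\rangle$ differ by at most $2c_0$ in operator norm.

We claim that typical $g$ and $g'$ whose circuits lie in the same class satisfy

$$
|g-g'|\le\sqrt M/10. \tag{D1}
$$

A ball of radius $\sqrt M/10$ in $\mathbb R^M$ has Gaussian measure at most $(e/100)^{M/2}\le e^{-M}$, by the volume bound. Given the claim, the typical couplings served by these circuits have probability at most $e^{O(n\log n)-M}$. This is at most $e^{-M/2}$ when $n$ is a sufficiently small multiple of $M/\log N$. It remains to prove Eq. (D1) for each task.

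*Task (a).* Let $U=e^{-it_0H}$, and let $H'$ and $U'$ correspond to $g'$. Then $\|U-U'\|\le4c_0$, so

$$
\|U^\dagger\gamma_aU-U'^\dagger\gamma_aU'\|_2\le8c_0.
$$

Taylor's theorem and unitary invariance give

$$
\|U^\dagger\gamma_aU-\gamma_a-it_0[H,\gamma_a]\|_2\le\tfrac12t_0^2\,\|[H,[H,\gamma_a]]\|_2 ,
$$

and likewise for $U'$. Orthogonality of Majorana strings gives

$$
\sum_a\|[H-H',\gamma_a]\|_2^2=4q\sigma^2|g-g'|^2.
$$

The triangle inequality in the direct sum over $a$ now yields

$$
2\sqrt q\,\sigma t_0\,|g-g'|\le\sqrt N\,(8c_0+C_2t_0^2).
$$

Since $\sqrt N/\sigma=O(\sqrt M)$, Eq. (D1) follows by choosing $t_0$ small and then $c_0/t_0$ small.

*Task (b).* Let $\mathcal A$ be the circuit and $\hat E$ the value in its output register. For a constant $0<t\le1$, put $V=\mathcal A^\dagger e^{-it\hat E}\mathcal A$. The middle factor is a product of single-qubit phases. If $\mathcal A$ has $n'$ gates, then $V$ has $O(n'+N)$ gates, and we apply the counting argument to $V$.

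For an eigenvector $|\psi_j\rangle$ in the given basis, with eigenvalue $E_j$,

$$
\|(V-e^{-itE_j})|0\rangle|\psi_j\rangle\|^2\le t^2c_0^2+4c_0 .
$$

Averaging over $j$, with $c_0\le1$, gives $\|V_0-e^{-itH_{\rm SYK}}\|_2\le3\sqrt{c_0}$.

Fermionic hypercontractivity [25] implies that a Hermitian combination $X$ of degree-$q$ Majorana strings satisfies $\|X^2\|_2\le3^q\|X\|_2^2$. As $\|H_{\rm SYK}\|_2^2=|g|^2/M\le2$, we obtain

$$
\|e^{-itH_{\rm SYK}}-1+itH_{\rm SYK}\|_2\le3^qt^2 .
$$

For $g$ and $g'$ in the same class, it follows that

$$
t\,|g-g'|/\sqrt M=t\,\|H_{\rm SYK}-H'_{\rm SYK}\|_2\le8\sqrt{c_0}+2\cdot3^qt^2 .
$$

Choosing $t$ small and then $\sqrt{c_0}/t$ small gives Eq. (D1). ∎

Thus the gate count of Theorem 2 is optimal up to $N^{o(1)}$ at time $t_0$ and error $c_0$. The gate count of Corollary 1(a) is optimal up to $N^{o(1)}$ for $N^{-1/2}\le\epsilon\le c_0$ and failure probability $c_0$.
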